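# Pseudospectrum and close-limit transients beyond the energy norm: a sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the close-limit model of a binary black hole merger, the energy norm admits no transient growth: the numerical abscissa vanishes and the Kreiss constant equals one. Higher Sobolev norms $H^p$ do show growth, which has been studied numerically in the Pöschl–Teller toy model. We treat Schwarzschild itself, for every multipole $\ell$ and every integer $p$. The Kreiss constant equals one for $p=0$, is finite and larger than one for $1\le p\le\ell+1$, and is infinite for $p\ge\ell+2$. In the last range the norm of the evolution operator is asymptotic to a constant times $\tau^{p-\ell-3/2}$. The constant is an explicit multiple of the norm of the Newman–Penrose functional, and the pseudospectral abscissa scales as $\epsilon^{2/(2p-2\ell-1)}$. We also prove the linear-in-$p$ peak observed for Pöschl–Teller.

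## 1. Close-limit dynamics: transients and the choice of norm

Jaramillo [1] proposed to study a binary black hole merger as a transient of a non-normal linear system. He tested the idea on the close-limit approximation [2], written on hyperboloidal slices of Schwarzschild [3]. In the energy norm he found numerical abscissa zero and Kreiss constant one, whatever the potential.

Later work has looked for what this norm misses. Carballo and Withers [4] found long energy plateaus in sums of quasinormal modes. Carballo, Pantelidou and Withers [5] found superradiant growth on charged black branes. Besson and Jaramillo [6] changed the norm, motivated by the role of regularity in the definition of quasinormal modes [7]. For the Pöschl–Teller potential they observed numerically that the $H^p$ growth factor has a peak of height $\sim p$ at time $\sim1/p$, followed by decay. Such norms are now used for the pseudospectra of asymptotically flat black holes [8]. The review [9] lists the connection between these transients and the Aretakis instability as an open question.

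Here we determine the $H^p$ behaviour of the model of [1]. Null infinity makes it very different from the toy model. The mechanism is classical. The Newman–Penrose constants [10] force transverse derivatives to grow along $\mathscr I^+$, which is the counterpart of the Aretakis instability [11], as Bizoń and Friedrich explained [12].

The closest rigorous work is by Angelopoulos, Aretakis and Gajic [13]. They obtain pointwise asymptotics for scalar waves with non-zero Newman–Penrose constant, controlled by norms of the data with many additional derivatives. We borrow their commuted variables and recover their late-time profile. We also use the red-shift and $r^p$-weighted methods of Dafermos and Rodnianski [14].

A growth factor or a pseudospectrum, however, measures data and solution in the *same* norm, so no derivative and no weight may be lost. The new results here are estimates of this kind: boundedness up to the exact threshold, the operator-norm asymptotics beyond it, and the resulting pseudospectral laws. They hold for both gravitational parities, and for any smooth positive potential with the same centrifugal term.

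## 2. Transients and pseudospectrum in the Sobolev scale

### 2.1 The close-limit evolution problem

Set $x=2M/r\in[0,1]$ and $\tau=(t+r_*)/4M-1/x+\ln x$. Null infinity is at $x=0$ and the horizon is at $x=1$. With $\psi=\partial_\tau\phi$ and $P=x^2(1-x)$, a master function of multipole $\ell$ satisfies [3]

$$(1+x)\,\partial_\tau\psi=(P\phi')'-q\phi+(1-2x^2)\psi'-2x\psi .\tag{1}$$

As in [1], we write this as $\partial_\tau u=Au$, with $u=(\phi,\psi)$ and $A=iL$, and we denote the right side of (1), divided by $1+x$, by $L_1\phi+L_2\psi$. We assume only that

$$q\in C^\infty[0,1],\qquad q>0,\qquad q(0)=\ell(\ell+1),\qquad \ell\in\{1,2,\dots\}.\tag{2}$$

For $\ell\ge2$ this covers the Regge–Wheeler and Zerilli potentials,

$$q=\ell(\ell+1)-3x,\qquad q=\frac{8\nu^2(\nu+1)+12\nu^2x+18\nu x^2+9x^3}{(2\nu+3x)^2},\quad \nu=\tfrac12(\ell-1)(\ell+2).$$

Following [6], let $H^p$ be the completion of the smooth pairs in the norm

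$$\|u\|_p^2=\sum_{j=0}^p\|\partial_x^ju\|_0^2,\qquad \|u\|_0^2=\int_0^1\big((1+x)|\psi|^2+P|\phi'|^2+q|\phi|^2\big)dx .$$

No characteristic of (1) enters $[0,1]$. Smooth data therefore give smooth solutions on $[0,\infty)\times[0,1]$, and these satisfy

$$\frac{d}{d\tau}\|u\|_0^2=-|\psi(\tau,0)|^2-|\psi(\tau,1)|^2 .\tag{3}$$

We prove all estimates for smooth solutions. By density they define a strongly continuous semigroup $e^{\tau A}$ on each $H^p$, and they extend to it.

### 2.2 Non-modal analysis: growth factor, abscissae and Kreiss constant

We use the following standard quantities [15], all computed in $H^p$:

- the growth factor $G_p(\tau)=\|e^{\tau A}\|$;
- the numerical abscissa $\omega_p=\sup_{\|u\|_p=1}\operatorname{Re}\langle u,Au\rangle_p$;
- the pseudospectral abscissa $\alpha_{\epsilon,p}=\sup\{\operatorname{Re}\lambda:\|(\lambda-A)^{-1}\|>1/\epsilon\}$, where the norm is infinite on the spectrum;
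- the Kreiss constant $\mathcal K_p=\sup_{\epsilon>0}\alpha_{\epsilon,p}/\epsilon$.

When $G_p$ grows at most polynomially,

$$(\lambda-A)^{-1}=\int_0^\infty e^{-\lambda\tau}e^{\tau A}\,d\tau\qquad(\operatorname{Re}\lambda>0),\tag{4}$$

and hence $\mathcal K_p\le\sup G_p$.

### 2.3 The three regularity regimes

The Newman–Penrose constant $I[u]$ is a conserved linear functional, constructed in §3.1. It has the form

$$I[u]=(-1)^\ell\big(\partial_x^\ell\psi-\partial_x^{\ell+1}\phi\big)(0)+\text{lower derivatives of }\phi,\psi\text{ at }x=0 .\tag{5}$$

It is bounded on $H^p$ for $p\ge\ell+2$, and we write $\|I\|_{p}^*$ for its norm there.

**Theorem.** *Assume (2). For every integer $p\ge0$, the spectrum of $A$ in $H^p$ contains the imaginary axis, and $G_p(\tau)\ge1$ for all $\tau\geq0$. Moreover:*

*i) (Energy norm; the result of [1].) $\omega_0=0$, $\mathcal K_0=1$ and $G_0\equiv1$.*

*ii) (Bounded transients.) If $1\le p\le\ell+1$, then*

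$$\omega_p>0,\qquad 1<\mathcal K_p\le\sup_{\tau\ge0}G_p(\tau)<\infty,\qquad \epsilon\le\alpha_{\epsilon,p}\le\mathcal K_p\,\epsilon,$$

*and every solution tends to zero in $H^p$.*

*iii) (Secular growth.) If $p\ge\ell+2$, put $\beta=p-\ell-\frac32$ and*

$$C_{p,\ell}=\frac{(p+\ell)!}{(2\ell+1)!}\left[\frac{1}{2p+2\ell+1}\left(\ell(\ell+1)+\frac{p+\ell+1}{2p+2\ell+3}\right)\right]^{1/2}.$$

*For each $0<\delta<\frac12$ there is a constant $C$ such that, for all $u_0\in H^p$ and $\tau\ge0$,*

$$\Big|\,\|e^{\tau A}u_0\|_p-C_{p,\ell}\,|I[u_0]|\,\tau^\beta\Big|\le C(1+\tau)^{\beta-\delta}\|u_0\|_p .\tag{6}$$

*Consequently $\mathcal K_p=\infty$, and*

$$G_p(\tau)=C_{p,\ell}\|I\|_p^*\,\tau^{\beta}\big(1+O(\tau^{-\delta})\big)\quad(\tau\to\infty),\qquad \alpha_{\epsilon,p}\asymp\epsilon^{2/(2p-2\ell-1)}\quad(\epsilon\to0).$$

For the quadrupole, the evolution is thus bounded in $H^0,\dots,H^3$. In $H^4$ it grows like $\sqrt\tau$, with $\alpha_{\epsilon,4}\asymp\epsilon^{2/3}$.

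By (5), $\|I\|_p^*\ge(\ell+1)!/\|(x^{\ell+1},0)\|_{\ell+1}$ for every $p\ge\ell+2$. The coefficient of $\tau^\beta$ therefore grows factorially with $p$.

## 3. Sobolev pseudospectrum in the close-limit approximation

This section proves the theorem, passing from early to late times. Implicit constants depend only on $\ell,p,q,\delta$. We write

$$[f]_m^2=\int_0^1x^m|f|^2dx,\qquad\langle\tau\rangle=1+\tau .$$

Integrating $\big(x^{m+1}(1-x)|f|^2\big)'$ and using Cauchy–Schwarz gives the Hardy inequality

$$[f]_m\lesssim[f]_{m+2}+[f']_{m+2}\qquad(m>-1).\tag{7}$$

### 3.1 Null derivatives and the Newman–Penrose constant

Introduce the outgoing and ingoing null derivatives

$$U=\partial_\tau-(1-x)\partial_x,\qquad D=(1+x)\partial_\tau+x^2\partial_x,\qquad\text{so that}\quad\partial_x=D-(1+x)U .$$

Direct computation gives

$$(U+1)(D+2kx)=\big(D+2(k+1)x\big)U-2k(1-2x),\tag{8}$$

and shows that (1) is equivalent to

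$$(D+2x)U\phi=(U+1)D\phi=-q\phi .$$

Put $X_k=U^k\phi$ and $Y_k=D^k\phi$. Apply $U+1$ repeatedly to the first form of the equation, and $D+2x$ repeatedly to the second. For $k\ge1$ this yields

$$(D+2kx)X_k=\sum_{j<k}a_{kj}(x)X_j,\qquad a_{k,k-1}=k(k-1)(1-2x)-q,\tag{9}$$

$$(U+k)Y_k=\sum_{j<k}b_{kj}(x)Y_j,\tag{10}$$

with smooth coefficients.

The number $a_{k,k-1}(0)$ is non-zero for $1\le k\le\ell$ and zero for $k=\ell+1$. Solving a triangular system, we find constants $c_j$ such that

$$N=X_{\ell+1}+\sum_{j=1}^\ell c_jX_j\qquad\text{satisfies}\qquad\big(D+2(\ell+1)x\big)N=xF,\quad F=\sum_{j\le\ell}f_j(x)X_j,\tag{11}$$

with $f_j$ smooth. At $x=0$ this says that $I:=N(\tau,0)$ is constant.

Let $\mathcal M_j$ denote the linear combinations of $\phi,X_1,\dots,X_j,Y_1,\dots,Y_j$ with coefficients in $C^\infty[0,1]$. Set

$$\mathcal Y_p=\sum_{k=1}^p[Y_k]_0+\big[(1-x)^{1/2}Y_{p+1}\big]_0 .$$

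**Lemma 1.** *Each element of $\mathcal M_p$ has $L^2$ norm $\lesssim\|u\|_p$, and*

$$\|u\|_p\asymp[\phi]_0+\sum_{k=1}^{p+1}[X_k]_2+\mathcal Y_p .$$

*Proof.* By (9) and (10), $DX_k$ and $UY_k$ lie in $\mathcal M_k$ for $k\geq1$. Induction on $j$ then gives, modulo $\mathcal M_j$,

$$D\partial_x^j\phi\equiv Y_{j+1},\qquad U\partial_x^j\phi\equiv(-1-x)^jX_{j+1},\qquad\partial_x^{j+1}\phi\equiv Y_{j+1}+(-1-x)^{j+1}X_{j+1}.\tag{12}$$

The vector fields $D,U$ form a frame on all of $[0,1]$. Hence $\mathcal M_p$ is also generated by the $\partial_x^i\phi$ with $i\le p$ and the $\partial_x^i\psi$ with $i<p$. This proves the first claim, and together with (12) it proves (5).

Next, we have the identity

$$(1+x)|\partial_x^p\psi|^2+P|\partial_x^{p+1}\phi|^2=(1+x)x^2|U\partial_x^p\phi|^2+(1-x)|D\partial_x^p\phi|^2 .\tag{13}$$

With (12) it gives $\|u\|_p\asymp\sum_{k=0}^p[X_k]_0+[X_{p+1}]_2+\mathcal Y_p$. Finally, (7), (9) and $\partial_x=D-(1+x)U$ give

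$$[X_k]_m\lesssim\sum_{j=0}^{k+1}[X_j]_{m+2}\qquad(k\ge1,\ m>-1),\tag{14}$$

and the case $m=0$ finishes the proof. ∎

The ingoing derivatives are damped by the red-shift.

**Lemma 2.** *For $p\ge1$,*

$$\mathcal Y_p(\tau)\lesssim e^{-\tau/4}\,\mathcal Y_p(0)+\int_0^\tau e^{-(\tau-s)/4}\,[\phi(s)]_0\,ds .$$

*Proof.* Multiply (10) by $2\bar Y_k$ and integrate. The boundary term has a good sign, so

$$\frac d{d\tau}[Y_k]_0\le-\big(k-\tfrac12\big)[Y_k]_0+C\sum_{j<k}[Y_j]_0 .$$

The multiplier $2(1-x)\bar Y_{p+1}$ gives the same inequality for the last term of $\mathcal Y_p$, with damping rate $p$. This system of inequalities is triangular, and all its rates are at least $\frac12$. ∎

For the outgoing derivatives we use the advanced time $v=\tau+1/x-\ln x$. It satisfies $Dv=0$ and $\langle\tau\rangle\le v\le\tau+2/x$.

Let $m\ge0$ and $0\le a<2$. Suppose that $W$ is smooth and $(D+2kx)W=R$, with $W(\tau,0)=0$ if $m-a\le-1$. Multiplying by $2x^mv^a\bar W$ and integrating gives

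$$\frac d{d\tau}\int(1+x)x^mv^a|W|^2+\langle\tau\rangle^a|W(\tau,1)|^2+(4k-m-2)\int x^{m+1}v^a|W|^2=2\operatorname{Re}\int x^mv^a\bar WR .\tag{15}$$

We take $a=0$ until §3.4.

### 3.2 Onset of the transient: the numerical abscissa

Let $p\ge1$, and take real $\phi,\psi\in C_c^\infty(0,1)$. Put $u=(\phi,s\psi)$ with $s$ real. Integration by parts gives

$$\operatorname{Re}\langle u,Au\rangle_p=s\int\psi\,Q\phi\,dx+O(s^2),\qquad Q=\sum_{j=1}^p(-1)^j\partial_x^j(1+x)\big[\partial_x^j,L_1\big],$$

where the bracket is the commutator. The operator $Q$ has order $2p+1$, with leading coefficient

$$(-1)^p\,p\,(1+x)\Big(\frac{P}{1+x}\Big)'\not\equiv0 .$$

Choose $\phi$ with $Q\phi\ne0$, put $\psi=Q\phi$, and take $s>0$ small. This shows that $\omega_p>0$, so the semigroup is not contractive. By the Hille–Yosida theorem, $\mathcal K_p\le1$ would make it contractive. Hence $\mathcal K_p>1$.

### 3.3 Size of the transient: a finite Kreiss constant for $p\le\ell+1$

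We first need integrated decay. The proof does not require the potential to have a single barrier.

**Lemma 3.** $\displaystyle\int_0^\infty\big([\phi]_0^2+[X_1]_2^2\big)d\tau\lesssim\|u_0\|_1^2 .$

*Proof.* Time integrals run over $[0,T]$, and all bounds are uniform in $T$. Write $E=\|u_0\|_1^2$ and $\bar q=\max q$.

*Step 1: the time derivative.* The function $\psi$ also solves the wave equation. By (1), $\|Au_0\|_0^2+[D\psi(0)]_0^2\lesssim E$. At the horizon $U\psi=\partial_\tau\psi$. Applying (3) to $u$ and to $Au$, and using (13), we get

$$\sup_\tau[U\psi]_2^2+\int\big(|\psi(\tau,1)|^2+|U\psi(\tau,1)|^2\big)d\tau\lesssim E .$$

Apply (15) to $W=U\psi$, with $k=1$, $R=-q\psi$ and $m\ge4$. The bulk coefficient is $2-m\le-2$, so moving that term to the other side gives

$$\int[U\psi]_{m+1}^2\,d\tau\le CE+\bar q^{\,2}\int[\psi]_{m-1}^2\,d\tau .$$

Next multiply $(U+1)D\psi=-q\psi$ by $2x^{m+1}D\bar\psi$. The bulk weight is $(x^{m+1}(1-x))'+2x^{m+1}\ge x^{m+1}$, so

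$$\int[D\psi]_{m+1}^2\,d\tau\le CE+4\bar q^{\,2}\int[\psi]_{m-1}^2\,d\tau .$$

Since $\psi'=D\psi-(1+x)U\psi$, these two bounds give

$$\int[\psi']_{m+1}^2\,d\tau\le CE+16\bar q^{\,2}\int[\psi]_{m-1}^2\,d\tau .$$

On the other hand, integrating $(x^m|\psi|^2)'$ gives

$$[\psi]_{m-1}^2\le\frac2m|\psi(\tau,1)|^2+\frac4{m^2}[\psi']_{m+1}^2 .$$

Fix $m$ with $m^2>128\bar q^{\,2}$ and absorb. We obtain

$$\int\big([\psi]_{m-1}^2+[\psi']_{m+1}^2\big)d\tau\lesssim E .\tag{16}$$

*Step 2: the far region.* Apply (15) to $X_1$ with $k=m=1$. Using $2\operatorname{Re}\,\phi\bar X_1=U|\phi|^2$, we find

$$\frac d{d\tau}\int x\big((1+x)|X_1|^2+q|\phi|^2\big)+[X_1]_2^2+\int\big(x(1-x)q\big)'|\phi|^2\le0 .$$

We have $(x(1-x)q)'\ge q(0)/2$ on some interval $[0,x_0]$. Therefore

$$\int\big([X_1]_2^2+[\phi]_0^2\big)d\tau\le C_1E+C_1\iint_{x\ge x_0}|\phi|^2 .\tag{17}$$

*Step 3: the near region.* Given $\eta>0$, choose a smooth $h\geq0$ which vanishes near $0$, equals one on $[x_0,1]$, and satisfies $|(Ph')'|\le\eta$. A cutoff varying slowly in $\ln x$ has these properties. Multiplying (1) by $h\bar\phi$ gives

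$$\frac d{d\tau}\operatorname{Re}\!\int h(1+x)\psi\bar\phi+\int h\big(P|\phi'|^2+q|\phi|^2\big)=\int h(1+x)|\psi|^2+\operatorname{Re}\!\int h\bar\phi\big((1-2x^2)\psi'-2x\psi\big)+\frac12\int(Ph')'|\phi|^2 .$$

By (3), (16) and Cauchy–Schwarz,

$$\iint hq|\phi|^2\le C_\eta E+\eta\int[\phi]_0^2\,d\tau .$$

Insert this in (17), with $\eta<\min q/(2C_1)$. ∎

Define

$$B_p=[\phi]_0+\sum_{k=1}^{p+1}[X_k]_3+\mathcal Y_p .$$

By (14) and Lemma 1,

$$\sum_{k=0}^p[X_k]_1+\|u\|_{p-1}\lesssim B_p .\tag{18}$$

**Proposition 4.** *For $1\le p\le\ell+1$,*

$$\sup_{\tau\ge0}\|u(\tau)\|_p^2+\int_0^\infty B_p^2\,d\tau\lesssim\|u_0\|_p^2 .$$

*Proof.* Lemmas 2 and 3, with (3) and Young's convolution inequality, give both bounds for $[\phi]_0$ and $\mathcal Y_p$.

We now use induction on $p$. Lemma 3 and (3) if $p=1$, and the induction hypothesis with (18) if $p\ge2$, give

$$\sup_\tau\|u\|_{p-1}^2+\int_0^\infty\Big([X_p]_3^2+\sum_{j<p}[X_j]_1^2\Big)d\tau\lesssim\|u_0\|_p^2 .\tag{19}$$

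It remains to estimate $X_{p+1}$. By (9), its source is $-\mu X_p+\tilde R$, where

$$\mu=\ell(\ell+1)-p(p+1),\qquad|\tilde R|\lesssim x|X_p|+\sum_{j<p}|X_j| .$$

By (19), $\int[\tilde R]_1^2\,d\tau\lesssim\|u_0\|_p^2$.

*Case $p\le\ell$.* Here $\mu\ge0$. Apply (15) with $k=p+1$ and $m=2$. Integrate $2\operatorname{Re}\bar X_{p+1}X_p=U|X_p|^2$ by parts, and use $3x^2-2x\le\frac98x^3$. This gives

$$\frac d{d\tau}\int x^2\big((1+x)|X_{p+1}|^2+\mu|X_p|^2\big)+4p\,[X_{p+1}]_3^2\le\tfrac98\mu[X_p]_3^2+2[X_{p+1}]_3[\tilde R]_1 .$$

Absorb the last term and integrate in time, using (19).

*Case $p=\ell+1$.* Now $\mu<0$, and we use $N$ instead. Applied to (11) with $m=0$, identity (15) gives

$$\frac d{d\tau}\int(1+x)|N|^2+(4\ell+2)[N]_1^2\le2[N]_1[F]_1 .$$

By (19), $\int[N]_1^2\,d\tau\lesssim\|u_0\|_p^2$, and hence $\int[X_p]_1^2\,d\tau\lesssim\|u_0\|_p^2$. The whole source of $X_{p+1}$ is therefore square integrable in time in the norm $[\,\cdot\,]_1$. Identity (15) with $m=2$ now bounds both $\sup[X_{p+1}]_2^2$ and $\int[X_{p+1}]_3^2\,d\tau$. ∎

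By time translation, $\|u(\tau)\|_\ell\lesssim\|u(s)\|_\ell$ for $s\le\tau$. Averaging in $s$, and using (18) with $p=\ell+1$, we obtain

$$\|u(\tau)\|_\ell\lesssim\langle\tau\rangle^{-1/2}\|u_0\|_{\ell+1}.\tag{20}$$

### 3.4 Late times: secular growth for $p\ge\ell+2$

Normalise $\|u_0\|_p=1$. By Lemma 1, $N$ and $N'$ are bounded in $L^2$ at $\tau=0$, so $|I|\lesssim1$. By Lemma 2 and (3), $\mathcal Y_p\lesssim1$ at all times.

*Step 1: subtracting the profile.* Put

$$n=2\ell+2,\qquad y=1+x\tau,\qquad\Phi=y^{-n}.$$

Then $(D+nx)\Phi=-nx^2y^{-n-1}$.

We have $U\tau=1$, $Ux=x-1$, $Uy=-\tau+y-1+x$ and $x\le y/\langle\tau\rangle$. With $(n)_k=n(n+1)\cdots(n+k-1)$, repeated differentiation gives

$$U^k\Phi=(n)_k\,\tau^ky^{-n-k}+O\big(\langle\tau\rangle^{k-1}y^{-n}\big),\qquad\big|U^k(x^2y^{-n-1})\big|\lesssim\langle\tau\rangle^{k-2}y^{1-n}.\tag{21}$$

Also $\int_0^1x^my^{-c}dx\lesssim\langle\tau\rangle^{-m-1}$ whenever $c>m+1>0$. Since $n\ge4$, it follows that

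$$[U^k\Phi]_m\lesssim\langle\tau\rangle^{k-(m+1)/2}\qquad(0\le m\le4).\tag{22}$$

Let $Z_k=U^k(N-I\Phi)$. Then $Z_0(\tau,0)=0$. By (8) and (11),

$$\big(D+(n+2k)x\big)Z_k=H_k,\qquad H_0=xF+nIx^2y^{-n-1},$$

and for $k\ge1$

$$|H_k|\lesssim\sum_{j<k}|Z_j|+x|X_{\ell+k}|+\sum_{j<\ell+k}|X_j|+\langle\tau\rangle^{k-2}y^{1-n}.\tag{23}$$

*Step 2: decay of the first two remainders.* Let $1\le a<2$. Apply (15) to $Z_0$ with $m=0$, and then to $Z_1$ with $m=2$. Both bulk coefficients are positive.

The initial terms are $\lesssim1$. Indeed $v\le2/x$ at $\tau=0$, Hardy's inequality gives $[Z_0]_{-2}\le2[Z_0']_0$, and $Z_0'$ and $Z_1$ are bounded in $L^2$ at $\tau=0$ by Lemma 1.

After Cauchy–Schwarz, the source terms are $\iint x^{-1}v^a|H_0|^2$ and $\iint xv^a|H_1|^2$. The $Z_0$ contribution to the second is controlled by the bulk term of the first estimate. Since $v\le2y/x$, the explicit contributions to both are bounded by

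$$\iint xv^a\langle\tau\rangle^{-2}y^{2-2n}\lesssim\int_0^\infty\langle\tau\rangle^{a-4}d\tau<\infty .$$

As $v\ge\langle\tau\rangle$, we conclude that

$$\langle\tau\rangle^a\big([Z_0]_0^2+[Z_1]_2^2\big)\lesssim1+S_a,\qquad S_a=\int_0^\infty\!\!\int_0^1xv^a\Big(x^2|X_{\ell+1}|^2+\sum_{j\le\ell}|X_j|^2\Big)dx\,d\tau .\tag{24}$$

To bound $S_a$, use $v^a\lesssim x^{-a}+\tau^a$.

- The part with $x^{-a}$ is $\lesssim\int B_{\ell+1}^2\,d\tau\lesssim1$. This follows from (14) with $m=1-a>-1$, from (7) for $\phi$, and from (18).
- The part with $\tau^a$ is $\lesssim\int\tau^aB_\ell^2\,d\tau$. Proposition 4, started at time $\tau$, gives $\int_\tau^\infty B_\ell^2\lesssim\|u(\tau)\|_\ell^2$.

By Fubini's theorem,

$$S_a\lesssim1+\int_0^\infty\tau^{a-1}\|u(\tau)\|_\ell^2\,d\tau .\tag{25}$$

For $a=1$ the right side is $\lesssim1$, by (18) and Proposition 4. Then (24) and (22) give $[UN]_2\lesssim\langle\tau\rangle^{-1/2}$. By (20) and Lemma 2, $\|u\|_\ell$ and $\mathcal Y_{\ell+1}$ obey the same bound. Lemma 1 therefore gives

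$$\|u(\tau)\|_{\ell+1}\lesssim\langle\tau\rangle^{-1/2}.\tag{26}$$

Restarting (20) at time $\tau/2$ improves it to $\|u(\tau)\|_\ell\lesssim\langle\tau\rangle^{-1}$. So (25) is $\lesssim1$ for every $a<2$. Taking $a=1+2\delta$ in (24),

$$[Z_0]_0+[Z_1]_2\lesssim\langle\tau\rangle^{-1/2-\delta}.\tag{27}$$

*Step 3: higher remainders.* Each $X_{\ell+1+j}$ is a constant linear combination of $N,\dots,U^jN$ and $X_1,\dots,X_\ell$. Also $U^iN=Z_i+IU^i\Phi$. The factor $x$ in (23) lets us use (22) with $m=4$ on the leading term, and we get

$$[H_k]_2\lesssim\sum_{j<k}[Z_j]_2+\langle\tau\rangle^{k-7/2}+\langle\tau\rangle^{-1}\qquad(k\geq1).\tag{28}$$

Identity (15) with $m=2$ and $a=0$ gives

$$[Z_k(\tau)]_2\lesssim[Z_k(0)]_2+\int_0^\tau[H_k]_2\,ds .$$

By Lemma 1, $[Z_k(0)]_2\lesssim1$ for $k\le p-\ell$. Induction, starting from (27), yields

$$[Z_k]_2\lesssim\langle\tau\rangle^{k-3/2-\delta}\qquad(1\le k\le p-\ell).\tag{29}$$

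From now on let $k=p-\ell\ge2$, so that $\beta=k-\frac32$. Inequality (7), the equation for $Z_{k-1}$, (28) and (29) give

$$[Z_{k-1}]_0\lesssim[Z_{k-1}]_2+[Z_k]_2+[H_{k-1}]_2\lesssim\langle\tau\rangle^{\beta-\delta}.$$

Lemma 1, (22) and (29) also give

$$\|u\|_{p-1}+\mathcal Y_p\lesssim1+\langle\tau\rangle^{\beta-1}\lesssim\langle\tau\rangle^{\beta-\delta}.\tag{30}$$

Combining these bounds with (21),

$$\big[X_{p+1}-I(n)_k\tau^ky^{-n-k}\big]_2+\big[X_p-I(n)_{k-1}\tau^{k-1}y^{1-n-k}\big]_0\lesssim\langle\tau\rangle^{\beta-\delta}.\tag{31}$$

*Step 4: the constant.* By (13),

$$\|u\|_p^2=\|u\|_{p-1}^2+\int\Big((1+x)x^2|U\partial_x^p\phi|^2+(1-x)|D\partial_x^p\phi|^2+q|\partial_x^p\phi|^2\Big)dx .$$

By (9) and (12),

$$D\partial_x^p\phi=Y_{p+1}+O(x)X_p+O(1)Y_p\quad\text{modulo }\mathcal M_{p-1}.$$

The contribution of this term to the norm is therefore bounded by (30). In the other two terms, (12) and (30) leave only $X_{p+1}$ and $X_p$:

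$$\|u\|_p=\Big(\int\big((1+x)^{2p+1}x^2|X_{p+1}|^2+q(1+x)^{2p}|X_p|^2\big)dx\Big)^{1/2}+O\big(\langle\tau\rangle^{\beta-\delta}\big).$$

Insert the profiles from (31) and substitute $s=x\tau$. Up to a relative error $O(1/\tau)$, their integral equals $|I|^2\tau^{2\beta}$ times

$$(n)_k^2\int_0^\infty\frac{s^2\,ds}{(1+s)^{2n+2k}}+\ell(\ell+1)(n)_{k-1}^2\int_0^\infty\frac{ds}{(1+s)^{2n+2k-2}}=\frac{(n)_{k-1}^2}{2n+2k-3}\left(\frac{n+k-1}{2n+2k-1}+\ell(\ell+1)\right).$$

Since $n+k-1=p+\ell+1$ and $(n)_{k-1}=(p+\ell)!/(2\ell+1)!$, this is $C_{p,\ell}^2$. This proves (6). Taking the supremum over $\|u_0\|_p=1$ gives the asymptotics of $G_p$.

Estimate (26) also shows that smooth solutions tend to zero in $H^{\ell+1}$. By density and Proposition 4, all solutions tend to zero in $H^p$ when $p\le\ell+1$.

### 3.5 Back to the frequency domain: spectrum and pseudospectral abscissa

*i) The imaginary axis.* The presence of continuous spectrum at finite regularity is familiar [7,16], and we include a short proof of what we need. Fix a real $\xi\ne0$ and a non-zero $\theta\in C_c^\infty(1,2)$. For small $\eta>0$ put

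$$\phi=\theta(x/\eta)\,e^{i\xi(1/x-\ln x)},\qquad\psi=-\frac{x^2\phi'}{1+x}.$$

Then $Y_1=0$ at $\tau=0$, and (10) gives $\partial_\tau Y_1=-q\phi$ there. Hence $f=(A-i\xi)u$ has components

$$f_1=-\frac{x^2\theta'(x/\eta)}{\eta(1+x)}\,e^{i\xi(1/x-\ln x)},\qquad f_2=-\frac{q\phi+x^2f_1'}{1+x}.$$

Their amplitudes are $O(\eta)$ and $O(1)$, and each derivative costs a factor $\eta^{-2}$. Thus

$$\|f\|_p\lesssim\eta^{1/2-2p},\qquad\|u\|_p\gtrsim[\partial_x^{p+1}\phi]_2\gtrsim\eta^{-1/2-2p}.$$

Letting $\eta\to0$ shows that $i\xi$ is in the spectrum. The spectrum is closed, so it contains $i\mathbb R$.

It follows that $\alpha_{\epsilon,p}\ge\epsilon$. Spectral inclusion for semigroups gives $G_p(\tau)\ge1$. Together with (3), §3.2 and Proposition 4, this completes parts i) and ii) of the theorem.

*ii) The fractional law.* Let $p\ge\ell+2$ and $k=p-\ell$. By (4) and (6),

$$\|(\lambda-A)^{-1}\|\lesssim(\operatorname{Re}\lambda)^{-1}+(\operatorname{Re}\lambda)^{-\beta-1}.$$

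For the lower bound, fix $u_0$ with $I[u_0]=1$ and take $0<\lambda<1$. The map $u\mapsto X_p$ is bounded from $H^p$ to $L^2$. By (4) and (31), it sends $(\lambda-A)^{-1}u_0$ to

$$(n)_{k-1}\int_0^\infty e^{-\lambda\tau}\,\tau^{k-1}(1+x\tau)^{1-n-k}\,d\tau+O_{L^2}\big(\lambda^{-\beta-1+\delta}\big).$$

The integrand is positive, so the integral is $\gtrsim\lambda^{-k}$ for $x\le\lambda$. Its $L^2$ norm is therefore $\gtrsim\lambda^{1/2-k}=\lambda^{-\beta-1}$. Hence

$$\|(\lambda-A)^{-1}\|\asymp\lambda^{-\beta-1}\qquad(\lambda\to0^+).$$

The two resolvent bounds give $\alpha_{\epsilon,p}\asymp\epsilon^{1/(\beta+1)}$, where $1/(\beta+1)=2/(2p-2\ell-1)$. Since $\beta>0$, we get $\mathcal K_p=\infty$. The theorem is proved. ∎

## 4. A regularity threshold for close-limit transients

The value $\mathcal K=1$ found in [1] is the first of three regimes. Adding one derivative produces a true transient, and adding $\ell+2$ produces unbounded growth. The threshold, the exponent and $C_{p,\ell}$ depend on the potential only through $q(0)$. Three consequences follow.

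i) *Transients and the Aretakis mechanism.* For $p\geq\ell+2$, the data that maximise the late-time growth are, to leading order, those that maximise the Newman–Penrose constant. The growth lives in the layer $x\lesssim1/\tau$. This gives a precise form, at null infinity, to the connection raised in [9].

ii) *The toy model.* The Pöschl–Teller law, proved in the appendix, does not carry over to Schwarzschild. For $p\ge\ell+2$ there is no peak. Any maximum of $G_p$, or finite Kreiss constant, obtained from a discretisation in that range is not a property of the continuum operator.

iii) *Pseudo-resonances.* The appendix of [1] tests for pseudo-resonances using the supremum of the resolvent norm over real frequencies. By §3.5, this supremum is infinite for the continuum operator in every $H^p$. A meaningful test must therefore restrict the class of sources or use different norms for source and response.

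The secular growth concerns derivatives transverse to $\mathscr I^+$, and the radiated energy is still bounded by (3). It does not account for the merger peak, so that conclusion of [1] stands. Our constants are not uniform in $\ell$, and we have not treated a rotating remnant.

## Appendix. The Pöschl–Teller peak

On $x\in[-1,1]$ the model of [3,6] is

$$\partial_\tau\psi=\big((1-x^2)\phi'\big)'-V_0\phi-2x\psi'-\psi,\qquad\|u\|_0^2=\int\big(|\psi|^2+(1-x^2)|\phi'|^2+V_0|\phi|^2\big)dx,$$

with $V_0>0$. Define $\|u\|_p$ and $G_p$ as before.

**Proposition 5.** *As $p\to\infty$,*

$$\frac{1-o(1)}{e\sqrt{1+V_0}}\le\frac1p\sup_{\tau\geq0} G_p(\tau)\le\frac{1+o(1)}{e\sqrt{V_0}} .$$

*For large $p$, every time at which $G_p$ exceeds half its supremum satisfies $\tau\asymp1/p$.*

*Proof.* The evolution $S(\tau)$ is a contraction for $\|\cdot\|_0$. Differentiating the equation shows that $e^\tau\partial_x$ maps solutions to solutions. With $J(\phi,\psi)=(0,\phi)$, this gives

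$$\partial_x^ju(\tau)=e^{-j\tau}(1-jJ)S(1+jJ)\,\partial_x^ju_0=e^{-j\tau}\big(S+j(SJ-JS)-j^2JSJ\big)\partial_x^ju_0 .$$

The Legendre operator has compact resolvent, so $J$ is compact. Hence $\|(S(\tau)-1)J\|\to0$ as $\tau\to0$.

Integrating $\partial_\tau\phi=\psi$ gives

$$\|J(S(\tau)-1)\|\le\tau,\qquad\|JS(\tau)J-\tau J\|\le\tau\sup_{s\le\tau}\|(S(s)-1)J\| .$$

So there is a bounded function $\rho$, with $\rho(\tau)\to0$ as $\tau\to0$, such that

$$\big\|\partial_x^ju(\tau)+j^2\tau e^{-j\tau}J\partial_x^ju_0\big\|_0\le\Big(1+j(1+j\tau)e^{-j\tau}\rho(\tau)\Big)\|\partial_x^ju_0\|_0 .$$

Since $j(1+j\tau)e^{-j\tau}\lesssim\min(j,1/\tau)$, the bracket is $o(p)$ uniformly in $j\le p$ and $\tau>0$. Therefore, uniformly in $t>0$,

$$\frac{G_p(t/p)}p=\sup_{\|u\|_p=1}\Big(\sum_{j\le p}g_j^2\,\|\partial_x^j\phi\|_{L^2}^2\Big)^{1/2}+o(1),\qquad g_j=(j/p)^2\,t\,e^{-jt/p}.$$

For the upper bound, note that $g_j\le g(t)$, where $g(t)=te^{-t}$ for $t\le2$ and $g(t)=4e^{-2}/t$ for $t\ge2$. Hence

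$$\frac{G_p(t/p)}p\le\frac{g(t)}{\sqrt{V_0}}+o(1),\qquad\max g=\frac1e .$$

For the lower bound, take $t=1$ and $u=(x^p/p!,0)$. Then

$$\|u\|_p^2\le(1+V_0)\sum_{j\le p}\|\partial_x^j\phi\|_{L^2}^2 .$$

Moreover $\partial_x^{p-i}\phi=x^i/i!$, and $g_{p-i}\to1/e$ for each fixed $i$. Dominated convergence gives the lower bound.

The statement about times follows because $g(t)\to0$ both as $t\to0$ and as $t\to\infty$. ∎
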